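\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\ii{\mathbf i}
\newcommand\kk{\mathsf k}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Cov{Cov}

\title[Rail-yard graphs with arbitrary boundary partition]{Limit shape and height fluctuations of perfect matchings on rail-yard graphs with arbitrary boundary partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

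\begin{document}

\begin{abstract}
We study perfect matchings on rail-yard graphs whose right boundary condition is the empty partition and whose left boundary condition is an arbitrary partition with a limit profile. All four types of columns are allowed, and the edge weights take finitely many arbitrary values. We obtain the limit shape, show that the liquid region is a finite disjoint union of discs, and prove that the height fluctuations converge to independent Gaussian free fields on these discs. For a piecewise boundary and periodic weights, the frozen boundary is a union of cloud curves, with no separation of the weights required. The results follow from new asymptotics of Schur functions at a general point.
\end{abstract}

\maketitle

\section{Introduction}

In the dimer model, a perfect matching of a weighted graph is chosen with probability proportional to the product of its edge weights. On a planar bipartite graph the matching is encoded by a height function. For periodic graphs the rescaled height concentrates near the solution of a variational problem (\cite{CKP}), and for polygonal domains the curve separating the frozen and liquid regions is algebraic (\cite{KO,ADPZ}). The fluctuations are expected to be a Gaussian free field (GFF) on the liquid region (\cite{Ken,KO}). With uniform weights this is known for trapezoids and Aztec rectangles with one arbitrary side (\cite{Pet,BG,BK}); for lozenge tilings of other polygonal domains see \cite{BGG,Hu}. The periodically weighted Aztec diamond is treated in \cite{BN}.

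Rail-yard graphs were introduced in \cite{BBCCR}. They are built from columns of four types $(L,\pm)$, $(R,\pm)$. Li \cite{Li} found the limit shape when the right boundary is empty, no column has type $(R,-)$, and the left boundary partition $\lambda$ is of one of two kinds:
\begin{itemize}
\item a staircase, with fixed piecewise periodic weights (\cite[Theorem 3.4]{Li});
\item a piecewise partition with widely separated blocks matched to the multiplicities of the weights, the ratios of distinct $(L,-)$ weights being exponentially large in the size of the graph (\cite[Theorem 4.12]{Li}).
\end{itemize}
The partition function is essentially a Schur function $s_\lambda$ at unequal variables. It factorizes in the first case and has one dominant term in the second. The limit shape and fluctuation theorems of \cite{BL,Li18a,Li18b,Li20,Li24} for unequal weights also concern staircase, almost staircase or such piecewise boundaries. Empty and free boundaries are studied in \cite{LV,Li23}. For general $\lambda$, the leading order of $\log s_\lambda$ is given by a variational problem (\cite{GZ,GH}), which gives no information on fluctuations.

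In this paper we allow every $\lambda$ with a limit profile, all four types of columns, and any finite set of fixed weights, arranged in any order that has limiting densities. Our results are as follows.
\begin{enumerate}
\item The normalized Schur function at a general point has first and second order asymptotics given by a spectral curve that is a finite union of half-planes, and its higher mixed logarithmic derivatives tend to zero (Theorem \ref{t:schur}).
\item The height function has a limit shape, given by a contour formula that extends \cite[Theorem 3.4]{Li}. The half-planes parametrize the components of the liquid region (Theorem \ref{t:shape}).
\item For piecewise $\lambda$ and periodic weights, each component is bounded by a cloud curve (Theorem \ref{t:cloud}).
\item The height fluctuations converge to independent GFFs on the components (Theorem \ref{t:gff}).
\end{enumerate}
No regularity of the profile and no non-criticality condition is assumed. Our weights are fixed, so the degenerating weights of \cite[Section 4]{Li} are not a special case; we treat the same boundaries without the degeneration.

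The main step is a Liouville theorem. As a function of the position and the multiplicity of one variable, $s_\lambda$ solves a Toda-type system. Positivity makes this system elliptic, and an energy estimate shows that its solutions are locally almost constant. A total positivity property of Schur functions then produces the spectral curve. Several ingredients are borrowed. The bilinear identity is that of Hirota, Miwa and Fay (\cite{Mi}), and Toda equations were applied to spherical integrals in \cite{ZJ}. The energy identity is modelled on the monotonicity argument of Lasry and Lions \cite{LL}. The passage from positive kernels to Pick functions goes back to Loewner \cite{Lo}. Moments are computed with difference operators as in \cite{BC,BoG}, and the liquid region is parametrized by a non-real root as in \cite{Pet,DM}.

The paper is organized as follows. Section \ref{s:bk} defines the model. Section \ref{s:id} proves identities and inequalities for Schur functions, and Section \ref{s:as} derives their asymptotics. Section \ref{s:ls} treats the limit shape and the frozen boundary, and Section \ref{s:fl} the fluctuations. Appendix \ref{s:ap} contains four technical lemmas.

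\section{Background}\label{s:bk}

This section fixes the model, the notation and the assumptions.

\subsection{Weighted rail-yard graphs and dimer coverings}
For $i\in[N]=\{1,\dots,N\}$, let column $i$ have a type $(a_i,b_i)\in\{L,R\}\times\{+,-\}$ and a positive weight. Put $\epsilon_i=1$ if $a_i=L$ and $\epsilon_i=-1$ if $a_i=R$, and let $\xi_i$ be $\epsilon_i$ times the weight. The rail-yard graph has vertex set $[2N+1]\times(\ZZ+\frac12)$. The vertex $(2i,y)$ is joined to $(2i\pm1,y)$ by edges of weight $1$, and to $(2i-\epsilon_i,y\pm1)$, with the sign $b_i$, by an edge of weight $|\xi_i|$.

By \cite{BBCCR} (see \cite[Section 2]{Li}), dimer coverings with left boundary $\lambda$ and empty right boundary correspond to sequences of partitions $\lambda=\lambda^{(0)},\dots,\lambda^{(N)}=\emptyset$. Step $i$ adds (if $b_i=+$) or removes (if $b_i=-$) a strip, which is horizontal if $a_i=L$ and vertical if $a_i=R$. A strip of $d$ boxes has weight $|\xi_i|^d$, and the probability of a sequence is proportional to the product of these weights. The height function is
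\[
h_N(\chi,\kappa)=\#\{i\ge1:\lambda^{(\lfloor\chi N\rfloor)}_i-i\ge\kappa N\},\qquad(\chi,\kappa)\in[0,1]\times\RR.
\]
The height function of \cite{Li} is $2h_N$ plus a deterministic term.

\subsection{Divisors and Schur functions}
We use \cite[Chapter I]{Mac} for symmetric functions. A \emph{divisor} is a finite sum $Y=\sum_un_u[u]$ with $n_u\in\ZZ$ and $[0]=0$. Symmetric functions are evaluated at $Y$ by $p_r(Y)=\sum n_uu^r$. A \emph{letter} at a real $u\neq0$ is the divisor $\sgn(u)[u]$, and $Y$ is \emph{positive} if it is a sum of letters. At a letter, $s_{\mu/\nu}$ equals $|u|^{|\mu|-|\nu|}$ if $\mu/\nu$ is a horizontal ($u>0$) or vertical ($u<0$) strip, and vanishes otherwise. Thus Schur functions are nonnegative at positive divisors. If $Y$ has $m$ letters at positive points and $m'$ at negative points, then $s_\mu(Y)>0$ exactly when $\mu_{m+1}\le m'$. Set
\[
\nabla_u=\sum_{r\ge1}ru^{r-1}\frac{\partial}{\partial p_r},\qquad\text{so that}\qquad\partial_uf(Y+n[u])=n\,(\nabla_uf)(Y+n[u]).
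\]
Let $X=\sum_{i:b_i=-}\epsilon_i[\xi_i]$. By the Cauchy identity, the partition function is $s_\lambda(X)\prod(1-\xi_i\xi_{i'})^{-\epsilon_i\epsilon_{i'}}$, where the product is over $i<i'$ with $b_i=+$, $b_{i'}=-$.

\begin{assumption}\label{ap}
The graph and $\lambda$ depend on $N$, and the following hold.
\begin{enumerate}
\item The measure is defined: $s_\lambda(X)>0$, and $\xi_i\xi_{i'}<1$ whenever $i<i'$, $b_i=+$, $b_{i'}=-$.
\item $\lambda_1,\lambda_1'\le AN$ for a constant $A\ge1$. The Young diagram of $\lambda$, scaled by $1/N$, converges to a set $\omega$, in the sense that the area of the symmetric difference tends to $0$.
\item The $\xi_i$ with $b_i=-$ take fixed values $x_1<\dots<x_n$, and those with $b_i=+$ lie in a fixed finite set $\Xi$. For $\chi\in[0,1]$ the limits
\[
\alpha_j(\chi)=\lim\tfrac1N\#\{i\le\chi N:b_i=-,\,\xi_i=x_j\},\quad\beta_\xi(\chi)=\lim\tfrac1N\#\{i\le\chi N:b_i=+,\,\xi_i=\xi\}
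\]
exist, and $\theta_j:=\alpha_j(1)>0$.
\end{enumerate}
\end{assumption}
Condition (3) holds for piecewise periodic graphs with positive weights.

\subsection{Pick functions}
Let $\HH$ and $\HH^-$ be the upper and lower half-planes. A \emph{Pick function} is a holomorphic map $\HH\to\HH$. It has a representation $c+c'\zeta+\int\big(\frac1{v-\zeta}-\frac v{1+v^2}\big)d\nu(v)$ with $c\in\RR$, $c'\ge0$, $\nu\ge0$. It is \emph{regular} on an interval if $\nu$ vanishes in a neighborhood of that interval; it is then real analytic there, with positive derivative. Put
\begin{equation}\label{e:Psi}
\Psi_\chi(z)=\sum_{j=1}^n\frac{\alpha_j(\chi)|x_j|}{x_j-z}+\sum_{\xi\in\Xi}\frac{\beta_\xi(\chi)|\xi|z}{1-\xi z}.
\end{equation}
For $z\in\HH$, $\Im\Psi_\chi(z)$ is continuous and strictly increasing in $\chi$, and $\Psi_0=0$.

\section{Identities and inequalities for Schur functions}\label{s:id}

In this section we collect exact relations and a priori bounds for $s=s_\lambda$. Here and in Section \ref{s:as} we use only Assumption \ref{ap}(2), and that $X=\sum n_j[x_j]$ is positive with $s(X)>0$ and $|n_j|/N\to\theta_j>0$. The index $N$ may run through any infinite set. We write $c,C$ for positive constants independent of $N$.

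\subsection{A totally nonnegative kernel}
For a divisor $Y$ with $s(Y)\ne0$ define
\[
K_{ab}=\frac{s(Y+[a]-[b])}{s(Y)},\qquad S_{ab}=K_{ab}K_{ba},\qquad R_u(a,b)=\frac{K_{au}K_{ub}}{K_{ab}},\qquad T_{abc}=K_{ab}K_{bc}K_{ca}.
\]
The operators $\nabla_u$ act on these quantities through $Y$.

\begin{lemma}\label{l:K}
\begin{enumerate}
\item For distinct $a,b,u$,
\begin{equation}\label{e:fay}
\nabla_uK_{ab}=\frac{a-b}{(u-a)(u-b)}(K_{au}K_{ub}-K_{ab}),\qquad\nabla_a\nabla_b\log s=\frac{S_{ab}-1}{(a-b)^2}.
\end{equation}
\item If $Y$ is positive, the matrix $(K_{ab})$ indexed by the ordered set $\supp Y\cup\{0\}$ is totally nonnegative. In particular $0\le S_{ab}\le1$, and $K_{ac}\le K_{ab}K_{bc}$ when $b$ lies between $a$ and $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{e:fay4}
\frac{s(Y+[a]-[b]+[u]-[v])}{s(Y)}-K_{ab}K_{uv}=\frac{(u-v)(a-b)}{(u-a)(v-b)}(K_{av}K_{ub}-K_{ab}K_{uv}),
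\end{equation}
and that, with $\Delta(a)=\prod_{p<q}(a_p-a_q)$,
\begin{equation}\label{e:tn}
\det(K_{a_pb_q})_{p,q=1}^k=\frac{\Delta(a)\Delta(b)}{s(Y)^2}\sum_{(\mu,\nu)}s_\mu\Big(Y+\sum_p[a_p]\Big)s_\nu\Big(Y-\sum_q[b_q]\Big)
\end{equation}
for a finite family of pairs of partitions depending only on $\lambda$ and $k$. Dividing \eqref{e:fay4} by $u-v$ and letting $v\to u$ gives the first formula in \eqref{e:fay}. Dividing that by $a-b$ and letting $a\to b$ gives the second. Part (2) follows from \eqref{e:tn}, because both divisors on the right are positive.

Power sums in sufficiently many variables are algebraically independent. So it suffices to prove the claims when $Y=\sum_{i=1}^M[y_i]$ with $M$ large and the $y_i$ generic, and the subtracted points are $y_1,y_2,\dots$. Let $E=\{\lambda_i+M-i:i\in[M]\}$, ordered decreasingly. Let $\mathsf M=(y_i^e)_{i\in[M],e\in E}$, $V=\operatorname{span}\{u^e:e\in E\}$ and $\Pi(u)=\prod(u-y_i)$. By the bialternant formula, the function $g_i\in V$ with $g_i(y_j)=\delta_{ij}$ satisfies
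\[
(u-y_i)g_i(u)=K_{uy_i}\Pi(u)/\Pi'(y_i).
\]
Replacing $y_1,y_2$ by $a,u$ multiplies $\det\mathsf M$ by $g_1(a)g_2(u)-g_1(u)g_2(a)$. This is \eqref{e:fay4}.

Let $E_0=\{e\in E:e+1\notin E\}$. For $e\in E_0$ let $f_e$ be the element of $u^{e+1}+V$ vanishing at all $y_j$. Then $(u-y_i)g_i(u)=\sum_{e\in E_0}f_e(u)(\mathsf M^{-1})_{ei}$, since the difference lies in $V$ and vanishes at all $y_j$. Apply the Cauchy--Binet formula, and let $F\subset E_0$ have $k$ elements. By Schur complements, $\det(f_e(a_p))_{e\in F}\det\mathsf M$ is the alternant in $(a,y)$ with the list of exponents $(F+1,E)$. By Jacobi's formula, $\det((\mathsf M^{-1})_{ei})_{e\in F,i\le k}\det\mathsf M$ is the alternant in $y_{k+1},\dots,y_M$ with exponents $E\setminus F$, times the sign that sorts the list $(F,E\setminus F)$. The numbers of inversions of the two lists differ by $\binom k2$. The resulting sign cancels the one in
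\[
\prod_{i\le k}\Pi'(y_i)=(-1)^{\binom k2}\Delta(y_1,\dots,y_k)^2\prod_{i\le k<j}(y_i-y_j).
\]
Writing each alternant as a Vandermonde determinant times a Schur function gives \eqref{e:tn}.
\end{proof}

From \eqref{e:fay} and the definitions,
\begin{gather}
(a-b)^2\nabla_u\nabla_a\nabla_b\log s=\nabla_uS_{ab}=\frac{a-b}{(u-a)(u-b)}(T_{uba}-T_{uab}),\label{e:W3}\\
T_{uba}=S_{ab}R_u(a,b),\qquad S_{ab}R_u(a,b)R_u(b,a)=S_{au}S_{ub}.\label{e:RR}
\end{gather}

\subsection{Monotonicity}
List the letters of a positive divisor $Y$ in any order. Then $s(Y)$ is a sum over chains of partitions from $\emptyset$ to $\lambda$, with one strip for each letter. The chains form a distributive lattice under union and intersection, and the logarithm of the weight is modular. We use the FKG inequality and Holley's theorem \cite{Ho}: if positive probability measures on a finite distributive lattice satisfy $P_1(a\vee b)P_2(a\wedge b)\ge P_1(a)P_2(b)$, then $P_1$ stochastically dominates $P_2$. The joint law of the sizes of the strips does not depend on the order of the letters.

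\begin{lemma}\label{l:mon}
Let $Y=\sum n_u[u]$ be positive with $s(Y)>0$. Let $x\in\supp Y$, and let $\partial_x$ move all the letters at $x$. Then
\begin{equation}\label{e:var}
0\le(x\partial_x)^2\log s(Y)=\sum_{u\ne x}\frac{n_xn_uxu}{(x-u)^2}(1-S_{xu}).
\end{equation}
Adding to $Y$ one letter at a point other than $x$ changes $x\partial_x\log s$ by at most $AN$.
\end{lemma}

\begin{proof}
Let $d$ be the total size of the strips of the letters at $x$. Its mean is $x\partial_x\log s$ and its variance is $(x\partial_x)^2\log s$. Applying $x\partial_x$ to Euler's relation $\sum_uu\partial_u\log s=|\lambda|$ and using \eqref{e:fay} gives \eqref{e:var}.

Let $d'\in[0,AN]$ be the size of the strip of the new letter. List this letter first. Listing the letters at $x$ last, FKG gives $\Cov(d,d')\le0$. Listing them next, it gives $\Cov(d+d',d')\ge0$. So as the new weight increases from $0$, $\EE d$ decreases and $\EE(d+d')$ increases.
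\end{proof}

To avoid vanishing Schur functions we \emph{pad} divisors:
\[
\widehat Y=Y+\lceil3AN\rceil\,[e^{-N^3}].
\]
If $Y$ is positive, $s$ is positive at $\widehat Y$, and remains so when two letters are removed. Suppose that $Y$ has $O(N)$ letters in a fixed compact subset of $\RR\setminus\{0\}$. There are $e^{O(N^2)}$ chains, so $|\log s(Y)|\le CN^2$ if $s(Y)>0$. Padding changes $s(Y)$ by $e^{-N^3+O(N^2)}$, also when the letters are moved to bounded complex positions. Hence padding affects none of the limits below.

Let $x=x_j$, and consider a padded positive divisor with $|n_x|\ge cN$. For distinct $a,b\neq x$ in its support or equal to $0$, Lemma \ref{l:mon} and \eqref{e:fay} give
\begin{equation}\label{e:Rb}
|\nabla_x\log K_{ab}|\le C,\qquad|R_x(a,b)-1|\le C\,\frac{|x-a||x-b|}{|a-b|},
\end{equation}
where $C$ depends only on $A,c,x$.

\subsection{Analytic bounds}
For $j_1,\dots,j_k\in[n]$ and $u_p$ near $x_{j_p}$, let
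\[
X(u_1,\dots,u_k)=X+\sum_{p=1}^k\sgn(x_{j_p})([u_p]-[x_{j_p}]).
\]
This is $X$ with $k$ letters moved.

\begin{lemma}\label{l:an}
There are disjoint open intervals $U_j\ni x_j$, and uniformly bounded analytic functions $\Lambda_N$ near $\bigcup\overline U_j$, such that for each $k$ and large $N$
\[
\log\frac{s(X(u_1,\dots,u_k))}{s(X)}=N\sum_{p=1}^k\Lambda_N(u_p)+O(1)
\]
on a complex neighborhood of $\prod\overline U_{j_p}$. The neighborhood and the bounds depend only on $k$, $A$, the $x_j$, and positive upper and lower bounds for the $\theta_j$.
\end{lemma}

\begin{proof}
The terms of the Littlewood--Richardson expansion $s(X)=\sum c^\lambda_{\nu^1\dots\nu^n}\prod_js_{\nu^j}(n_j[x_j])$ define random partitions $\nu^j$. The law of $\nu^j$ is that of the shape filled by the letters at $x_j$ when they are listed first. Put $w_p=\log(u_p/x_{j_p})$. Apply Lemma \ref{a:char} to $\nu^j$, or to its conjugate if $x_j<0$. The ratio in the statement becomes
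\[
\EE\Big[b\,\exp\sum_p\Lambda_{\nu^{j_p}}(w_p)\Big],\qquad|w_p|<r,
\]
where $|b|\le C$, and $b\ge1/C$ for real $w$.

Fix $j$ and put $D=|\nu^j|/N$. Let $g$ be a real function of $\nu^j$ with $|g(\nu)-g(\tilde\nu)|\le|\nu\triangle\tilde\nu|/N$. Write $P_f$ and $\EE_f$ for the law of the chain tilted by $e^f$ and its expectation. For $\tau>0$, Holley's theorem places both $P_0$ and $P_{\tau g}$ between $P_{-\tau D}$ and $P_{\tau D}$. Coupling each of them monotonically with $P_{\tau D}$ gives
\[
|\EE_{\tau g}g-\EE_0g|\le2(\EE_{\tau D}D-\EE_{-\tau D}D)\le C\tau,\qquad\tau\le cN.
\]
The last bound is \eqref{e:var}, since tilting by $\tau D$ moves $x_j$ to $x_je^{\tau/N}$. Integrating in $\tau$, we get $\EE e^{\tau(g-\EE g)}\le e^{C\tau^2}$.

This applies to a fixed multiple of the real part of $\Lambda_{\nu^j}(w)$. Set $N\Lambda_N(x_je^w)=\EE\Lambda_{\nu^j}(w)$. The ratio divided by $\exp(N\sum\Lambda_N(u_p))$ is then bounded on the polydisc by H\"older's inequality, and is at least $1/C$ at real points by Jensen's inequality. By Cauchy's estimates it has a bounded logarithm in a fixed neighborhood of $[-r/2,r/2]^k$.
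\end{proof}

\section{Asymptotics of Schur functions at a general point}\label{s:as}

In this section we identify both terms in Lemma \ref{l:an}. The main result is Theorem \ref{t:schur}.

\subsection{The leading term}

\begin{proposition}\label{p:Q}
Uniformly in a complex neighborhood of $\overline U_j$, the function $\sgn(x_j)N^{-1}\log[s(X(u))/s(X)]$ converges to a limit $Q(u)$, which depends only on $\omega$, $(x_i)$ and $(\theta_i)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:an} and Vitali's theorem, it suffices to treat real $u$ between $0$ and $x=x_j$, close to $x$. Let $Y_k$ be $\widehat X$ with $k$ letters moved from $x$ to $u$. For $1\le k\le\theta_jN/2$, the second difference of $\log s(Y_k)$ in $k$ is $\log S_{ux}$. By Lemma \ref{l:K}(2) and \eqref{e:Rb},
\[
1\ge S_{ux}\ge R_x(u,0)\ge1-C|x-u|\ge e^{-1}.
\]
Therefore
\[
\Big|\frac1N\log\frac{s(Y_1)}{s(Y_0)}-\frac1{kN}\log\frac{s(Y_k)}{s(Y_0)}\Big|\le\frac kN.
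\]
For $k=\lfloor\delta N\rfloor$, Lemma \ref{a:free} shows that the second term has a limit depending only on $\delta$, $u$ and the stated data. Let $\delta\to0$.
\end{proof}

\subsection{A Liouville theorem}

\begin{proposition}\label{p:liou}
Let $Z$ be a fixed real divisor such that $X+Z$ is positive for large $N$. Let $a,b,x_j$ be distinct points of its support. Then $\nabla_{x_j}S_{ab}\to0$ at $Y=\widehat{X+Z}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the equations.} Write $Y=k_0[x_j]+\sum_un_u[u]$, and put
\[
x=x_je^{t/N},\qquad Y_k=k[x]+\sum_un_u[u],\qquad s_k=s(Y_k),\qquad|t|,|k-k_0|\le cN.
\]
Here $c$ is so small that $x$ stays away from the points $u$ and $|k|\ge cN$. A dot denotes $\partial_t$. Let $v_k=ks_{k-1}s_{k+1}/(Nxs_k^2)>0$. For each $u$, which we omit from the notation, set
\[
\psi_k=(1-u/x)^{-k}K_{0u}(Y_k),\qquad\psi_k^*=(1-u/x)^kK_{u0}(Y_k),
\]
\[
J_k=\frac{n_uu}Nv_k\psi_{k+1}\psi^*_{k-1}=\frac{kn_uxu}{N^2(x-u)^2}S_{xu}(Y_k)>0,\qquad H_k=\sum_uJ_k.
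\]
The first formula in \eqref{e:fay} gives
\begin{equation}\label{e:lin}
\dot\psi_k=-uv_k\psi_{k+1},\qquad\dot\psi_k^*=uv_k\psi^*_{k-1}.
\end{equation}
Formula \eqref{e:var} gives
\begin{equation}\label{e:toda}
\partial_t^2\log s_k=\frac k{N^2}\sum_u\frac{n_uxu}{(x-u)^2}-H_k,\qquad\text{hence}\qquad\partial_t^2\log v_k=\gamma_{k-1}-\gamma_k,
\end{equation}
where $\gamma_k=H_{k+1}-H_k$. Put $P_k=\dot\psi_k/\psi_k$ and $P_k^*=-\dot\psi_k^*/\psi_k^*$. Both are nonzero by \eqref{e:lin}. By Lemma \ref{l:mon}, the quantities $H_k,P_k,P_k^*,\dot P_k,\dot P^*_k$ are bounded uniformly in $t,k,N$.

\emph{Step 2: an energy identity.} Let $\delta_k=\dot P_{k+1}/P_{k+1}$ and $w_k=\dot P_{k+1}-\gamma_k$. Since $P_{k+1}=-uv_{k+1}\psi_{k+2}/\psi_{k+1}$, \eqref{e:toda} gives $\dot\delta_k=w_{k+1}-w_k$. The function $\varrho=-\frac{n_u}N\psi_{k+1}\psi_k^*$ satisfies $\varrho P_{k+1}=J_{k+1}$, $\varrho P_k^*=J_k$ and $\dot\varrho=J_{k+1}-J_k$. Hence
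\begin{equation}\label{e:J}
\dot J_{k+1}=(J_{k+1}-J_k)P_{k+1}+J_{k+1}\delta_k,\qquad J_k\dot P_{k+1}=P_k^*J_{k+1}\delta_k.
\end{equation}
The first relation yields
\[
\partial_t(J_{k+1}\delta_k)=J_{k+1}w_{k+1}-J_kw_k+(J_{k+1}-J_k)\gamma_k+J_{k+1}\delta_k^2.
\]
Sum over $u$. With $\mathcal U_k=\sum_uJ_{k+1}\delta_k$ and $\mathcal V_k=\sum_uJ_kw_k$, we obtain
\begin{equation}\label{e:en}
\mathcal E_k:=\gamma_k^2+\sum_uJ_{k+1}\delta_k^2=\dot{\mathcal U}_k-(\mathcal V_{k+1}-\mathcal V_k).
\end{equation}
By Step 1, $|\mathcal V_k|\le C$. By Cauchy--Schwarz and the second relation in \eqref{e:J}, $|\mathcal U_k|+|\mathcal V_k|\le C\sqrt{\mathcal E_k}$.

\emph{Step 3: a cutoff.} Let $\eta_k(t)$ be the function of $r=\max(|t|,|k-k_0|)$ that equals $1$ for $r\le\sqrt N$, equals $0$ for $r\ge cN/2$, and is affine in $\log r$ in between. Put $|d\eta|=|\dot\eta_k|+|\eta_k-\eta_{k-1}|$, so that $\sum_k\int|d\eta|^2dt=O(1/\log N)$. Multiplying \eqref{e:en} by $\eta_k^2$ and integrating and summing by parts,
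\[
\sum_k\int\eta_k^2\mathcal E_k\,dt\le C\sum_k\int\big(\eta_k|d\eta|\sqrt{\mathcal E_k}+|d\eta|^2\big)dt.
\]
So the left side is $O(1/\log N)$. Now take $k=k_0$. Then $\gamma_k$, $\gamma_{k-1}$ and, by \eqref{e:J}, $J_k\dot P_{k+1}$ tend to $0$ in $L^2_{\rm loc}(dt)$. The equations for $\psi,\psi^*,v$ and the bounds are invariant under $(t,k,\psi,\psi^*)\mapsto(-t,-k,\psi^*,\psi)$. Hence also $J_k\dot P^*_{k-1}\to0$. For $J=J_{k_0}$ it follows that
\[
\ddot J-\dot J^2/J=J\,\partial_t^2\log J=J(\gamma_{k-1}-\gamma_k+\dot P_{k+1}-\dot P^*_{k-1})\to0\quad\text{in }L^2_{\rm loc}.
\]
Test this against $\varphi(t/T)$, where $\varphi\ge0$ is a smooth bump equal to $1$ on $[-1,1]$. Since $0<J\le C$, we get $\limsup\int_{-T}^T\dot J^2\,dt\le C/T$ for every $T$. Thus $\dot J\to0$ in $L^2_{\rm loc}$. By \eqref{e:toda},
\begin{equation}\label{e:const}
(\partial_t^2\log s_{k_0})(t)-(\partial_t^2\log s_{k_0})(0)\to0\quad\text{locally uniformly in }t.
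\end{equation}

\emph{Step 4: conclusion.} Let $f(t)=\log S_{ab}(Y_{k_0})\le0$. Applying \eqref{e:const} to $Z$ and to $Z\pm([a]-[b])$ gives $\ddot f(t)-\ddot f(0)\to0$ locally uniformly. By \eqref{e:Rb}, $\dot f$ is bounded uniformly in $t$, so $\ddot f\to0$. Then $f(\pm T)\le0$ gives $T|\dot f(0)|\le|f(0)|+o(1)$ for each $T$. Since $e^f|f|\le1$, we conclude that $e^{f(0)}\dot f(0)\to0$. This quantity equals $(k_0x_j/N)\nabla_{x_j}S_{ab}$.
\end{proof}

\begin{proposition}\label{p:W3}
For $k\ge3$, $\nabla_{u_1}\nabla_{u_2}\nabla_{u_3}\log s\to0$ at $X(u_1,\dots,u_k)$, uniformly in a complex neighborhood of $\prod\overline U_{j_p}$.
\end{proposition}

\begin{proof}
Up to sign this is a mixed derivative of the function in Lemma \ref{l:an}, so it is uniformly bounded. By Vitali's theorem it suffices to treat a nonempty open set of real points. Write $(u,a,b)=(u_1,u_2,u_3)$ and $x=x_{j_1}$, and pad the divisor. Take $x,u,a,b$ distinct, with $u$ much closer to $x$ than $a$ and $b$ are. By \eqref{e:Rb}, the four values of $R_x$ below lie in $[\frac12,2]$. By definition,
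\[
T_{uab}=\frac{S_{xu}T_{xab}}{R_x(u,a)R_x(b,u)},\qquad T_{uba}=\frac{S_{xu}T_{xba}}{R_x(a,u)R_x(u,b)}.
\]
All factors are bounded, by \eqref{e:RR} and \eqref{e:Rb}. Pass to a subsequence along which they converge. By Proposition \ref{p:liou} and \eqref{e:W3}, $T_{xab}-T_{xba}\to0$.

If $S_{xu}T_{xab}\to0$, then $T_{uab}$ and $T_{uba}$ both tend to $0$. Otherwise $S_{xu}$ and $T_{xab}T_{xba}=S_{xa}S_{ab}S_{xb}$ are bounded below. By \eqref{e:RR}, so are $S_{ua}$ and $S_{ub}$. Proposition \ref{p:liou} for the pairs $(u,a)$ and $(u,b)$ then gives $R_x(u,a)-R_x(a,u)\to0$ and $R_x(u,b)-R_x(b,u)\to0$. In both cases $T_{uab}-T_{uba}\to0$, and \eqref{e:W3} completes the proof.
\end{proof}

\subsection{The spectral curve}

\begin{theorem}\label{t:schur}
There is a partition of $[n]$ into intervals $I$, called classes, with the following property. Each class carries a real constant $c_I$ and a Pick function $z_I$, regular on an interval that contains points $\zeta_j$ $(j\in I)$ with $z_I(\zeta_j)=x_j$. Let $\phi$ be the inverse of $z_I$ on that interval, and put
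\begin{equation}\label{e:y}
y_I(\zeta)=c_I+\sum_{j\in I}\frac{\theta_j|x_j|}{z_I'(\zeta_j)(\zeta-\zeta_j)}.
\end{equation}
For every $k$, the following limits hold at $X(u_1,\dots,u_k)$, uniformly for $u_p$ in complex neighborhoods of $x_{j_p}$. Here $I$ is the class of $j_1$.
\begin{align}
\frac{u_1}N\nabla_{u_1}\log s+\sum_{j=1}^n\frac{\theta_j|x_j|}{u_1-x_j}&\to y(u_1):=y_I(\phi(u_1)),\label{e:1}\\
\nabla_{u_1}\nabla_{u_2}\log s+\frac1{(u_1-u_2)^2}&\to B(u_1,u_2):=\mathbf 1_{j_2\in I}\,\frac{\phi'(u_1)\phi'(u_2)}{(\phi(u_1)-\phi(u_2))^2},\label{e:2}\\
\nabla_{u_1}\cdots\nabla_{u_m}\log s&\to0,\qquad3\le m\le k.\label{e:3}
\end{align}
The classes, and the pairs $(y_I,z_I)$ up to automorphisms of $\HH$, depend only on $\omega$, $(x_j)$ and $(\theta_j)$.
\end{theorem}

\begin{proof}
Proposition \ref{p:W3} gives \eqref{e:3}. By Lemma \ref{l:an} and Proposition \ref{p:Q}, the left side of \eqref{e:1} converges to $y(u_1)$, where for now $y(u):=uQ'(u)+\sum\theta_j|x_j|/(u-x_j)$. Pass to a subsequence along which $\nabla_{u_1}\nabla_{u_2}\log s$ converges for $k=2$. By Proposition \ref{p:W3} it has the same limit for all $k$. So whenever $a,b\in\bigcup U_j$ are among the $u_p$ and $x_j$, we have $S_{ab}\to\kk(a,b)^2$. Here $\kk\ge0$ is symmetric, $\kk^2$ is analytic and $\kk(a,a)=1$. By \eqref{e:W3} and \eqref{e:RR},
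\begin{equation}\label{e:Rlim}
R_u(a,b)\to\frac{\kk(a,u)\kk(u,b)}{\kk(a,b)}\qquad\text{whenever }\kk(a,b)>0.
\end{equation}
Divisors are padded below, and we shrink the $U_j$ when needed.

\emph{Step 1: the classes.} Write $i\sim j$ if $\kk(x_i,x_j)>0$. This relation is transitive by \eqref{e:RR} and \eqref{e:Rb}. Its classes are intervals, since $S_{ac}\le S_{ab}S_{bc}$ for $a<b<c$. For $a\in U_i$ and $b\in U_j$ with $i\neq j$, \eqref{e:RR} and \eqref{e:Rb} give $S_{ab}\le4S_{ax_j}\le16S_{x_ix_j}$. So $\kk$ vanishes between different classes. It is positive on $U_I\times U_I$, where $U_I=\bigcup_{j\in I}U_j$.

\emph{Step 2: the coordinate $\phi$.} Fix $x=x_j$ with $j\in I$, and distinct $a,b,c\in U_I\setminus\{x\}$. The quantities $T_{abc}$ and $T_{acb}$ have the same positive limit. By \eqref{e:W3} and Proposition \ref{p:W3}, $\nabla_x$ of their difference and $\nabla_x$ of their product $S_{ab}S_{bc}S_{ca}$ tend to $0$. Hence $\nabla_x\log T_{abc}\to0$. By \eqref{e:fay} and \eqref{e:Rlim}, this says that the antisymmetric function
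\[
\Big(\frac1{x-a}-\frac1{x-b}\Big)\frac{\kk(a,x)\kk(x,b)}{\kk(a,b)}
\]
sums to zero around every triangle. It therefore equals $\phi(a)-\phi(b)$ for some function $\phi$. This function has a simple pole at $x$, preserves cyclic order, and satisfies $\phi'(a)=\kk(a,x)^2/(a-x)^2$. After composition with an automorphism of $\HH$, it is analytic and increasing on $U_I$, and
\begin{equation}\label{e:k}
\kk(a,b)=\sqrt{\phi'(a)\phi'(b)}\,\frac{a-b}{\phi(a)-\phi(b)}.
\end{equation}
With \eqref{e:fay}, this is \eqref{e:2}.

\emph{Step 3: the function $z_I$.} The matrix $1/R_x(a,b)=K_{ab}/(K_{ax}K_{xb})$ is totally nonnegative by Lemma \ref{l:K}. By \eqref{e:Rlim}, so is the kernel $\kk$ on $U_I$. By \eqref{e:k}, Lemma \ref{a:loew} applies to the inverse of $\phi$. It extends this inverse to a Pick function $z_I$, regular on the convex hull of $\phi(U_I)$. Put $\zeta_j=\phi(x_j)$.

\emph{Step 4: the function $y_I$.} Take $a\in U_i$ and $b\in U_j$, different from $x_i,x_j$, with $i,j\in I$ and $a>b$. Let $Y=X(a,a,b,b)=\sum n_v[v]$ and $Y'=Y+[a]-[b]$. Subtracting Euler's relations at $Y$ and $Y'$ gives
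\[
(a\nabla_a-b\nabla_b)\log s(Y')+\sum_vn_vv\nabla_v\log K_{ab}(Y)=0.
\]
The divisor $Y'$ has letters at $a$ and $b$, and is obtained by moving letters of $X'=X+[x_i]-[x_j]$. Since $x_i\ge x_j$, the numbers of letters on each side of $0$ do not decrease from $X$ to $X'$, so $s(X')>0$. Proposition \ref{p:Q} applies to $X'$ with the same $Q$. Divide by $N$ and pass to the limit. The terms $v=a,b$ disappear, and \eqref{e:fay}, \eqref{e:Rlim} and \eqref{e:k} give
\begin{align*}
y(a)-y(b)&=-\sum_{l=1}^n\theta_l|x_l|\frac{a-b}{(x_l-a)(x_l-b)}\frac{\kk(a,x_l)\kk(x_l,b)}{\kk(a,b)}\\
&=\sum_{l\in I}\theta_l|x_l|\phi'(x_l)\Big(\frac1{\phi(a)-\zeta_l}-\frac1{\phi(b)-\zeta_l}\Big).
\end{align*}
So $y=y_I\circ\phi$ on $U_I$ for a suitable $c_I$.

\emph{Step 5: uniqueness.} We show that $(y_I,z_I):\HH\to\HH^-\times\HH$ is an injective immersion. Let $\Psi(z)=\sum_{j\in I}\theta_j|x_j|/(x_j-z)$ and $F_t=y_I+t\,\Psi\circ z_I$. The function $F_1$ is the Pick function $\Psi\circ z_I$ with its poles at the $\zeta_j$ removed, so it is a Pick function or a real constant. If it is constant, comparing degrees shows that $z_I$ is a M\"obius map. Otherwise, for each $\zeta\in\HH$ there is $t\in(0,1)$ with $F_t(\zeta)=\kappa\in\RR$, and $(t,\kappa)$ is determined by $(y_I(\zeta),z_I(\zeta))$. By Lemma \ref{a:root}, $\zeta$ is the only root of $F_t=\kappa$ in $\HH$, and it is simple. This proves the claim.

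Since $y_I:\HH\to\HH^-$ is proper, the image is a closed connected complex curve. For $j\in I$ it contains the points $(y(u),u)$ with $u\in\HH$ near $x_j$, so it is determined by the germ of $y$ at $x_j$. By Proposition \ref{p:Q}, this germ depends only on the limit data. So $(y_I,z_I)$ is determined up to an automorphism of $\HH$. The class $I$ and the germs of $\phi$ are read off at the poles of $y_I$. Thus $B$ does not depend on the subsequence, and the whole sequence converges.
\end{proof}

\section{Limit shape for an arbitrary boundary partition}\label{s:ls}

In this section we turn Theorem \ref{t:schur} into statements on dimer coverings. The main results are Theorems \ref{t:shape} and \ref{t:cloud}. Assumption \ref{ap} is in force. Put
\[
F_\chi(z)=y(z)+\Psi_\chi(z),\qquad F_{I,\chi}(\zeta)=y_I(\zeta)+\Psi_\chi(z_I(\zeta)),\qquad\mathcal J_\chi=\{j:\alpha_j(\chi)<\theta_j\}.
\]
Let $\Gamma_\chi$ be a union of small positively oriented circles around the $x_j$ with $j\in\mathcal J_\chi$.

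\subsection{Moments}
Let $t=\lfloor\chi N\rfloor$ and $c_t=\sum_{i>t,\,b_i=-}\epsilon_i$. For a polynomial $f$ and any sufficiently large $M$, set
\[
M_f(\chi)=\sum_{i=1}^Mf\Big(\frac{\lambda_i^{(t)}-i}N\Big)-\sum_{i=c_t+1}^Mf\Big(-\frac iN\Big).
\]

\begin{proposition}\label{p:mom}
The joint cumulants of order at least three of the variables $M_f(\chi)$ tend to $0$. Moreover, for $\chi_1\le\chi_2$,
\begin{align}
\frac1N\EE M_{f'}(\chi)&\to\oint_{\Gamma_\chi}f(F_\chi(z))\frac{dz}{2\pi\ii z},\label{e:mean}\\
\Cov(M_{f_1}(\chi_1),M_{f_2}(\chi_2))&\to\oint_{\Gamma_{\chi_1}}\oint_{\Gamma_{\chi_2}}f_1(F_{\chi_1}(z_1))f_2(F_{\chi_2}(z_2))B(z_1,z_2)\frac{dz_2\,dz_1}{(2\pi\ii)^2},\label{e:cov}
\end{align}
where the circles for $z_2$ are smaller than those for $z_1$.
\end{proposition}

\begin{proof}
\emph{An exact formula.} For $Y=\sum n_u[u]$ and $q$ near $1$ define
\[
\mathcal D_qf(Y)=\frac1{q-1}\oint\prod_u\Big(\frac{z-u/q}{z-u}\Big)^{n_u}f(Y+[qz]-[z])\frac{dz}{2\pi\ii z},
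\]
where the contour surrounds the points $u,u/q$ but not $0$. Then, for large $M$,
\[
\mathcal D_qs_\mu(Y)=\Big(\sum_{i=1}^Mq^{\mu_i-i}-\sum_{i=c+1}^Mq^{-i}\Big)s_\mu(Y),\qquad c=\sum n_u.
\]
For $Y=\sum_{i\le M}[y_i]$ this follows from the bialternant formula by taking residues. Adding the residue $q^{-c}s_\mu(Y)/(q-1)$ at $0$ turns it into an identity of symmetric functions, so it holds for all $Y$.

Let $\chi_1\le\dots\le\chi_k$, $t_p=\lfloor\chi_pN\rfloor$ and $q_p=e^{\sigma_p/N}$. Let $\mathcal O_p$ be the eigenvalue above for $\mu=\lambda^{(t_p)}$, $c=c_{t_p}$, $q=q_p$. Then $\mathcal O_p=\sum_r\sigma_p^rM_{\kappa^r}(\chi_p)/r!$.

Let $\mathcal Z_t(Y)$ be the sum of the weights of the sequences $\lambda^{(0)},\dots,\lambda^{(t)}$, each multiplied by $s_{\lambda^{(t)}}(Y)$. A column with $b_i=-$ replaces $Y$ by $Y+\epsilon_i[\xi_i]$. A column with $b_i=+$ multiplies $\mathcal Z$ by $\prod_u(1-\xi_iu)^{-\epsilon_in_u}$. Insert $\mathcal D_{q_p}$ after column $t_p$, and set $Y=0$ at the end. We get
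\begin{equation}\label{e:exact}
\EE\prod_p\mathcal O_p=\oint\!\cdots\!\oint\frac{s\big(X+\sum_p([q_pz_p]-[z_p])\big)}{s(X)}\prod_{p<p'}\Omega_{pp'}\prod_p\frac{g_p(z_p)\,dz_p}{2\pi\ii(q_p-1)z_p},
\end{equation}
where
\begin{align*}
g_p(z)&=\prod_{i>t_p,\,b_i=-}\Big(\frac{z-\xi_i/q_p}{z-\xi_i}\Big)^{\epsilon_i}\prod_{i\le t_p,\,b_i=+}\Big(\frac{1-\xi_iz}{1-q_p\xi_iz}\Big)^{\epsilon_i},\\
\Omega_{pp'}&=\frac{(z_p-q_{p'}z_{p'}/q_p)(z_p-z_{p'})}{(z_p-q_{p'}z_{p'})(z_p-z_{p'}/q_p)}.
\end{align*}
The variable $z_p$ runs over small circles, with radii decreasing in $p$, around the $\xi_i$ with $i>t_p$, $b_i=-$. All series converge if the weights of the $+$ columns are multiplied by a small $\tau>0$. By Assumption \ref{ap}(1), both sides of \eqref{e:exact} are analytic in $\tau\in(0,1]$ for small $\sigma_p$, so \eqref{e:exact} holds at $\tau=1$.

\emph{Asymptotics.} Expand \eqref{e:exact} in the $\sigma_p$. Each coefficient is an iterated residue at poles of bounded order. It involves boundedly many Taylor coefficients, at the points $x_j$, of the polynomials $W_m=\nabla_{z_1}\cdots\nabla_{z_m}\log s(X)$. These coefficients obey \eqref{e:1}--\eqref{e:3}. Indeed, a derivative of order $r$ of $\nabla_{u_1}\cdots\nabla_{u_m}\log s(X(u))$ at $u_p=x_{j_p}$ equals the same derivative of $W_m$, plus a fixed combination of derivatives of order less than $r$ of the $W_{m'}$ with $m'>m$. The claim follows by induction on $r$. All limits below are understood coefficientwise.

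Translation by $[q_pz_p]-[z_p]$ is the operator
\[
1+E_p=\exp\int_{z_p}^{q_pz_p}\nabla_u\,du=1+\frac{\sigma_p}Nz_p\nabla_{z_p}+O(N^{-2}).
\]
For nonempty $P\subset[k]$ let $L_P=\prod_{p\in P}E_p\log s(X)$, adding $\log g_p$ if $P=\{p\}$ and $\log\Omega_{pp'}$ if $P=\{p,p'\}$. Apart from the factors $dz_p/(2\pi\ii(q_p-1)z_p)$, the integrand is $\exp\sum_PL_P$. We have $N^2\log\Omega_{pp'}\to\sigma_p\sigma_{p'}z_pz_{p'}/(z_p-z_{p'})^2$, and therefore
\[
L_{\{p\}}\to\sigma_pF_{\chi_p}(z_p),\qquad N^2L_{\{p,p'\}}\to\sigma_p\sigma_{p'}z_pz_{p'}B(z_p,z_{p'}),\qquad N^{|P|}L_P\to0\quad(|P|\ge3).
\]
The joint cumulant of $\mathcal O_1,\dots,\mathcal O_k$ is obtained by replacing $\prod_{|P|\ge2}e^{L_P}$ with the sum of $\prod_{P\in\mathcal F}(e^{L_P}-1)$ over connected hypergraphs $\mathcal F$ on $[k]$. The prefactor has order $N^k$, and $\sum_{P\in\mathcal F}|P|>k$ if $\mathcal F$ has two or more edges. So for $k\ge2$ only $\mathcal F=\{[k]\}$ can contribute, and it does so only for $k=2$. Circles around the $x_j$ with $j\notin\mathcal J_{\chi_p}$ contribute nothing in the limit, because $F_{\chi_p}$ has no pole there. Comparing coefficients of the $\sigma_p$ gives the proposition.
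\end{proof}

\subsection{The liquid region}
Suppose $I\cap\mathcal J_\chi\ne\emptyset$. Removing the atoms at the $\zeta_j$ from the Pick function $\Psi_\chi\circ z_I$, we can write
\begin{equation}\label{e:form}
F_{I,\chi}(\zeta)=\sum_{j\in I\cap\mathcal J_\chi}\frac{(\theta_j-\alpha_j(\chi))|x_j|}{z_I'(\zeta_j)(\zeta-\zeta_j)}+P(\zeta),
\end{equation}
where $P$ is a Pick function or a real constant. By Assumption \ref{ap}(1), the points $1/\xi$ with $\beta_\xi(\chi)>0$ lie outside the convex hull of $\{x_j:j\in\mathcal J_\chi\}$. Also $I$ is an interval. So $P$ is regular on the convex hull of the displayed poles, and Lemma \ref{a:root} applies. If $I\cap\mathcal J_\chi=\emptyset$, then $F_{I,\chi}$ itself is a Pick function or a real constant.

Let $\mathcal L_I$ be the set of $(\chi,\kappa)$ such that $I\cap\mathcal J_\chi\ne\emptyset$ and the equation
\begin{equation}\label{e:char}
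y_I(\zeta)+\Psi_\chi(z_I(\zeta))=\kappa
\end{equation}
has a root in $\HH$. The root is unique by Lemma \ref{a:root}, and we call it $\Phi_I(\chi,\kappa)$.

\begin{lemma}\label{l:homeo}
If $F_{I,\chi}$ is constant for some $\chi$, then $\mathcal L_I=\emptyset$. Otherwise $\mathcal L_I$ is open and $\Phi_I:\mathcal L_I\to\HH$ is a homeomorphism.
\end{lemma}

\begin{proof}
For $\zeta\in\HH$, $\Im F_{I,\chi}(\zeta)$ is continuous and strictly increasing in $\chi$. It is negative at $\chi=0$ and nonnegative at $\chi=1$. So it has a unique zero $\chi(\zeta)$, which is continuous in $\zeta$. We have $I\cap\mathcal J_{\chi(\zeta)}=\emptyset$ exactly when $F_{I,\chi(\zeta)}$ is constant. In that case $\chi(\cdot)$ is constant and $\mathcal L_I$ is empty. Otherwise $\zeta\mapsto(\chi(\zeta),F_{I,\chi(\zeta)}(\zeta))$ is a continuous bijection onto $\mathcal L_I$, and invariance of domain applies.
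\end{proof}

For $w\in\HH^-$, let $\mathsf z_1(w),\dots,\mathsf z_n(w)\in\HH$ be the values $z_I(\zeta)$ at the roots of $y_I(\zeta)=w$, over all classes. For large $w$ these are the local inverses of $y$ near $x_1,\dots,x_n$. The next lemma shows that the case of one class is dense.

\begin{lemma}\label{l:dense}
For each small $\delta>0$ there are $\theta_j^\delta\in[\theta_j,\theta_j+2\delta]$ such that the data $\omega,(x_j),(\theta_j^\delta)$ have a single class. As $\delta\to0$, the corresponding multisets $\{\mathsf z_j^\delta(w)\}$ converge to $\{\mathsf z_j(w)\}$ locally uniformly on $\HH^-$.
\end{lemma}

\begin{proof}
Add $e_j$ letters at $x_j$ to $X$, where $e\in[0,3\delta N]^n$. As a function of $e$, $\log s$ is $O(N^2)$. Its second difference in the direction $[x_i]-[x_j]$ is $\log S_{x_ix_j}\le0$. By concavity, its first differences in this direction are $O(N/\delta)$ on the cube $[\delta N,2\delta N]^n$. So the average of $-\sum_{i<j}\log S_{x_ix_j}$ over this cube is $O(\delta^{-2})$. Choose $e$ at which the sum is at most its average, and a subsequence along which $e/N$ converges. Then all $\kk(x_i,x_j)$ are positive.

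A diagonal sequence with $\delta\to0$ has the original limit data. So Proposition \ref{p:Q} and the uniformity in Lemma \ref{l:an} give $Q^\delta\to Q$ near the $x_j$. Hence the multisets converge for large $w$. The elementary symmetric functions of the $(\mathsf z_j^\delta-\ii)/(\mathsf z_j^\delta+\ii)$ are bounded and holomorphic on $\HH^-$, and Vitali's theorem completes the proof.
\end{proof}

\begin{lemma}\label{l:disj}
The sets $\mathcal L_I$ are pairwise disjoint.
\end{lemma}

\begin{proof}
The $\mathsf z_j(w)$ are distinct for $w$ outside a countable set. If two of the open sets $\mathcal L_I$ meet, we can choose a common point $(\chi,\kappa)$ such that both values $w=y_I(\Phi_I(\chi,\kappa))$ avoid this set. We get two distinct isolated solutions $(w,\mathsf z_j(w))$ of $w+\Psi_\chi(\mathsf z_j(w))=\kappa$, each on a local holomorphic branch. Let $\Psi_\chi^\delta$ be \eqref{e:Psi} with $\alpha_j(\chi)$ increased by $\theta_j^\delta-\theta_j$. By Lemma \ref{l:dense} and Hurwitz's theorem, both solutions persist for $\mathsf z^\delta$ and $\Psi^\delta_\chi$ when $\delta$ is small. So the perturbed equation \eqref{e:char}, which has one class, has two roots in $\HH$. Its left side has the form \eqref{e:form}, contradicting Lemma \ref{a:root}.
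\end{proof}

\subsection{Limit shape}
We first rewrite contour integrals as integrals over $\RR$. Fix $F=F_{I,\chi}$ as in \eqref{e:form}. Let $\Theta$ be real meromorphic near the displayed poles, and put $\Tr\Theta(w)=\sum\Theta(\zeta)$, summed over the roots of $F(\zeta)=w$ near these poles, for large $w$. Suppose that $\Tr\Theta$ continues holomorphically to $\HH^-$. Suppose also that on bounded sets its imaginary part is bounded, apart from at most one logarithmic singularity on $\RR$. Then for real polynomials $f$,
\begin{equation}\label{e:tr}
\oint f(F)\frac{d\Theta}{2\pi\ii}=\oint_{|w|=R}f'(w)\Tr\Theta(w)\frac{dw}{2\pi\ii}=\frac1\pi\int_\RR f'(\kappa)\Im\Tr\Theta(\kappa-\ii0)\,d\kappa,
\end{equation}
where the first contour surrounds those poles and $R$ is large. The first equality is the substitution $w=F(\zeta)$, which reverses orientation, followed by integration by parts. For the second, collapse the circle onto $\RR$ using reflection. The real part of $\Tr\Theta$ is $O(\log^2|\Im w|)$ and does not contribute.

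By Lemma \ref{a:root}, as $w\to\kappa$ from $\HH^-$, exactly one root of $F=w$ tends to $\Phi_I(\chi,\kappa)$ if $(\chi,\kappa)\in\mathcal L_I$. All other roots leave every compact subset of $\HH$.

\begin{theorem}\label{t:shape}
Under Assumption \ref{ap}, there are functions $0\le\rho_\chi\le1$ such that
\[
\sup_{\chi,\kappa}\Big|\frac1Nh_N(\chi,\kappa)-\int_\kappa^\infty\rho_\chi\Big|\to0\quad\text{in probability}.
\]
Let $\kappa_\chi=-\lim c_{\lfloor\chi N\rfloor}/N$. The function $\tilde\rho_\chi=\rho_\chi-\mathbf 1_{(-\infty,\kappa_\chi)}$ has compact support, and
\begin{equation}\label{e:moments}
\int\kappa^k\tilde\rho_\chi(\kappa)\,d\kappa=\frac1{2(k+1)\pi\ii}\oint_{\Gamma_\chi}\big[y(z)+\Psi_\chi(z)\big]^{k+1}\frac{dz}z,\qquad k\ge0.
\end{equation}
The nonempty sets $\mathcal L_I$ are disjoint open topological discs. For every $\chi\in(0,1)$ and almost every $\kappa$,
\[
\rho_\chi(\kappa)=\frac1\pi\arg z_I(\Phi_I(\chi,\kappa))\ \text{ if }(\chi,\kappa)\in\mathcal L_I,\qquad\rho_\chi(\kappa)\in\{0,1\}\ \text{ if }(\chi,\kappa)\notin\bigcup_I\mathcal L_I.
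\]
\end{theorem}

\begin{proof}
In \eqref{e:mean} substitute $z=z_I(\zeta)$, and apply \eqref{e:tr} with $\Theta=\log(z_I/x_j)$ near $\zeta_j$. We get $N^{-1}\EE M_f\to\int f\tilde\rho_\chi$, where
\begin{equation}\label{e:rho}
\pi\tilde\rho_\chi(\kappa)=\lim_{\eta\downarrow0}\sum_I\sum_{\zeta\in\HH:\,F_{I,\chi}(\zeta)=\kappa-\ii\eta}\arg z_I(\zeta)-\sum_{j\in\mathcal J_\chi}\arg x_j.
\end{equation}
This function is bounded, has compact support, and satisfies \eqref{e:moments}. By \eqref{e:cov}, $M_f/N$ converges in probability.

Now $M_f/N$ is the integral of $f$ against a signed measure on $N^{-1}\ZZ$ with atoms of size at most $1/N$. This measure becomes positive when multiplied by $\kappa+(c_t+\frac12)/N$. The method of moments, applied to the product, gives convergence of $h_N(\chi,\cdot)/N$, uniformly in $\kappa$. Since $h_N$ changes by at most $1$ from one column to the next, the convergence is also uniform in $\chi$. Clearly $0\le\rho_\chi\le1$. The assertion on the $\mathcal L_I$ is Lemmas \ref{l:homeo} and \ref{l:disj}.

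Let $\chi>0$, and consider a root in \eqref{e:rho} that approaches $\partial\HH$. If it approaches some $\zeta_j$, then $z_I\to x_j$. Otherwise $\Im y_I\to0$, so $\Im\Psi_\chi(z_I)\to0$, and $z_I$ approaches $\RR\cup\{\infty\}$. The product of $z_I/(z_I+\ii)^2$ over the roots is a bounded nonzero holomorphic function on $\HH^-$, so it has nonzero boundary values almost everywhere. Each factor has modulus at most $1$. So for almost every $\kappa$ the values $z_I$ stay away from $0$ and $\infty$, and the arguments of the escaping roots approach $\{0,\pi\}$. Hence, modulo $1$, $\rho_\chi$ equals $\frac1\pi\arg z_I(\Phi_I)$ on $\mathcal L_I$ and $0$ elsewhere. Since $0\le\rho_\chi\le1$, the theorem follows.
\end{proof}

\subsection{Frozen boundary}
Following \cite{KO}, a real plane curve of degree $d$ is \emph{winding} if every real line meets it in at least $d-2$ real points, and every real line through some fixed point meets it in $d$ real points. Its dual is a \emph{cloud curve} of rank $d$.

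\begin{theorem}\label{t:cloud}
Suppose that Assumption \ref{ap} holds and that $\omega$ is a finite union of rectangles. Then every $z_I$ is rational. Suppose also that $\Psi_\chi=\chi\Psi_1$, as for a periodic graph, and put $V_I=\Psi_1\circ z_I$. Then the boundary of each nonempty $\mathcal L_I$ is a cloud curve of rank $\deg\Psi_1\cdot\deg z_I$, with parametrization
\[
\chi=-\frac{y_I'(\zeta)}{V_I'(\zeta)},\qquad\kappa=y_I(\zeta)+\chi V_I(\zeta),\qquad\zeta\in\RR\cup\{\infty\}.
\]
\end{theorem}

\begin{proof}
Suppose first that there is one class. For real $\kappa$, the equation $y_I=\kappa$ has one root in each interval $(\zeta_j,\zeta_{j+1})$, where $z_I$ is real and increasing. The remaining root runs once through the complementary arc as $\kappa$ runs through $\RR$. The density $\rho_0$ is a step function with values $0$ and $1$. By \eqref{e:rho} at $\chi=0$, the boundary value of $\arg z_I$ is a step function with values $0$ and $\pi$, whose number of jumps is bounded in terms of $\omega$. By the Poisson formula for $\arg z_I$, the function $z_I$ is rational, of degree bounded in terms of $\omega$. So is $\sum_j\mathsf z_j(w)$.

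In general, Lemma \ref{l:dense} now shows that $\tau(w)=\sum_j\mathsf z_j(w)$ is a real rational function. We have $\Im z_I\le\Im(\tau\circ y_I)$ on $\HH$. So the measure representing $z_I$ has finite support, and $z_I$ is rational.

Let $\Psi_\chi=\chi\Psi_1$ and $\mathcal L_I\neq\emptyset$. Put $G_0=y_I$ and $G_1=y_I+V_I$. Then $-G_0$ and $G_1$ are rational Pick functions without common poles, and $F_{I,\chi}=(1-\chi)G_0+\chi G_1$. The inverse of $\Phi_I$ is
\[
\chi=-\Im G_0/\Im V_I,\qquad\kappa=(1-\chi)G_0+\chi G_1.
\]
It extends continuously to $\partial\HH$, because $1-\chi$ and $\chi$ vanish to second order at the poles of $G_0$ and $G_1$ respectively. By Lemma \ref{l:homeo} it maps $\partial\HH$ onto $\partial\mathcal L_I$. This gives the parametrization, which describes the envelope of the lines $\kappa=(1-\chi)G_0(\zeta)+\chi G_1(\zeta)$.

The dual curve is therefore $\zeta\mapsto(G_0,G_1)$. This map is injective off the real line, since its value determines $(\chi,\kappa)$ and the sign of $\Im\zeta$. So the curve has degree $\deg V_I$. A line $pG_0+qG_1=r$ has only real intersections with it if $pq\le0$, and at most one non-real pair if $pq>0$, by Lemma \ref{a:root}. In particular all intersections are real for the pencil $G_1-G_0=r$, $r\in\RR\cup\{\infty\}$. So the dual curve is winding.
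\end{proof}

\begin{example}
Suppose there is no column of type $(R,-)$, and let $\lambda$ be the staircase with step $M-1$ of \cite[Assumption 3.1]{Li}. Then $s_\lambda=\prod_{p<q}(u_p^M-u_q^M)/(u_p-u_q)$. There is one class, and
\[
z_I(\zeta)=\zeta^{1/M},\qquad y_I(\zeta)=\sum_j\theta_j\Big(\frac{M\zeta}{\zeta-x_j^M}-1\Big).
\]
After an affine change of $\kappa$, \eqref{e:moments} is \cite[Theorem 3.4]{Li}. Equation \eqref{e:char} describes the liquid region for every $M$; the cases $M=1,2$ are in \cite{Li}. For $M=1$, Theorem \ref{t:cloud} gives the rank found in \cite[Theorem 3.8]{Li}.
\end{example}

\begin{example}
Suppose that all $x_j>0$ and there is one class, with $\omega$ arbitrary. By \eqref{e:rho} at $\chi=0$,
\[
\log z_I(\zeta)=\mathrm{const}+\int_{\RR\setminus[\zeta_1,\zeta_n]}\Big(\frac1{v-\zeta}-\frac v{1+v^2}\Big)\tilde\rho_0(y_I(v))\,dv.
\]
So the limit shape is explicit in terms of the boundary density and finitely many real parameters. These satisfy $z_I(\zeta_j)=x_j$ and the residue conditions in \eqref{e:y}.
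\end{example}

\section{Height fluctuations}\label{s:fl}

In this section we identify the covariance \eqref{e:cov}. The GFF on $\HH$ with zero boundary values has covariance
\[
\mathcal G(\zeta,\zeta')=-\frac1{2\pi}\log\left|\frac{\zeta-\zeta'}{\zeta-\overline{\zeta'}}\right|.
\]

\begin{theorem}\label{t:gff}
Under Assumption \ref{ap}, $\sqrt\pi(h_N-\EE h_N)$ converges to the pullbacks by the maps $\Phi_I$ of independent GFFs, in the following sense. For any $\chi_1,\dots,\chi_k\in(0,1)$ and real polynomials $g_1,\dots,g_k$, the variables
\[
\sqrt\pi\int_\RR g_p(\kappa)\big(h_N(\chi_p,\kappa)-\EE h_N(\chi_p,\kappa)\big)d\kappa
\]
converge jointly, in moments and in law, to a centered Gaussian vector with covariances
\[
\sum_I\iint_{(\chi_p,\kappa),(\chi_q,\kappa')\in\mathcal L_I}g_p(\kappa)g_q(\kappa')\,\mathcal G\big(\Phi_I(\chi_p,\kappa),\Phi_I(\chi_q,\kappa')\big)\,d\kappa\,d\kappa'.
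\]
\end{theorem}

\begin{proof}
Let $f_p'=g_p$. The $p$th variable is $\sqrt\pi(M_{f_p}(\chi_p)-\EE M_{f_p}(\chi_p))$, so Proposition \ref{p:mom} gives a Gaussian limit. Let $\chi_1\le\chi_2$. By \eqref{e:2}, the integral \eqref{e:cov} is a sum over the classes that meet $\mathcal J_{\chi_2}$. In the coordinate $\zeta=\phi(z)$, the term of the class $I$ is
\[
-\oint f_1(F_{I,\chi_1})\frac{d\Pi}{2\pi\ii},\qquad\text{where}\quad\Pi(\zeta_0)=\oint\frac{f_2(F_{I,\chi_2}(\zeta))}{\zeta_0-\zeta}\frac{d\zeta}{2\pi\ii}
\]
for $\zeta_0$ outside the small contours. The function $\Pi$ is real rational, with poles only at the $\zeta_j$ with $j\in I\cap\mathcal J_{\chi_2}$. For bounded $w$, the roots of $F_{I,\chi_1}=w$ stay away from these poles. Roots that approach $\partial\HH$ contribute nothing to $\Im\Tr\Pi$. By \eqref{e:tr}, the term equals
\begin{equation}\label{e:half}
-\frac1\pi\int_{(\chi_1,\kappa)\in\mathcal L_I}g_1(\kappa)\Im\Pi(\Phi_I(\chi_1,\kappa))\,d\kappa.
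\end{equation}
Fix $\zeta_0=\Phi_I(\chi_1,\kappa)$, and let $\Theta(\zeta)=\frac\ii2\log\frac{\zeta-\zeta_0}{\zeta-\overline{\zeta_0}}$. Then
\[
\Im\Pi(\zeta_0)=\oint f_2(F_{I,\chi_2})\frac{d\Theta}{2\pi\ii},\qquad\Im\Theta=-\pi\mathcal G(\cdot,\zeta_0).
\]
Since $\chi_2\ge\chi_1$, we have $\Im F_{I,\chi_2}(\zeta_0)\ge0$. So $\Tr\Theta$, taken with respect to $F_{I,\chi_2}$, is holomorphic on $\HH^-$. Its imaginary part has at most one logarithmic singularity on $\RR$. By \eqref{e:tr},
\[
\Im\Pi(\zeta_0)=-\int_{(\chi_2,\kappa')\in\mathcal L_I}g_2(\kappa')\,\mathcal G(\zeta_0,\Phi_I(\chi_2,\kappa'))\,d\kappa'.
\]
Substituting this in \eqref{e:half} proves the theorem.
\end{proof}

\appendix
\section{Technical results}\label{s:ap}

The first lemma is a uniform version of the saddle point estimates of \cite{GM,GP}.

\begin{lemma}\label{a:char}
For each $A'$ there is $r>0$ with the following property. Fix $k$, let $m$ be large, and let $\nu$ be a partition with at most $m$ parts and $\nu_1\le A'm$. For $|w_p|<r$,
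\[
\frac{s_\nu(e^{w_1},\dots,e^{w_k},1^{m-k})}{s_\nu(1^m)}=b_\nu(w)\exp\sum_{p=1}^k\Lambda_\nu(w_p),\qquad C_k^{-1}\le|b_\nu|\le C_k.
\]
Here $\Lambda_\nu$ is analytic and real on $\RR$, $|\Lambda_\nu|\le Cm$, and $|\Lambda_\nu-\Lambda_{\tilde\nu}|\le C|\nu\triangle\tilde\nu|/m$.
\end{lemma}

\begin{proof}
Let $l_i=\nu_i+m-i$ and $f(w)=\frac1{2\pi\ii}\oint e^{wy}\prod_i(y-l_i)^{-1}dy$, over a large circle. The functions $f,\dots,f^{(k-1)}$ span the combinations of the $e^{l_iw}$ that vanish to order $m-k$ at $0$. By the bialternant formula, the ratio is a constant times
\[
\det\big(f^{(q-1)}(w_p)\big)_{p,q=1}^k\prod_p(e^{w_p}-1)^{k-m}\prod_{p<q}(e^{w_p}-e^{w_q})^{-1}.
\]
The substitution $y=mv/w$ gives
\[
f^{(q)}(w)=\Big(\frac wm\Big)^{m-1-q}\oint v^qe^{mg(v)}\frac{dv}{2\pi\ii},\qquad g(v)=v-\frac1m\sum_i\log\Big(v-\frac{wl_i}m\Big).
\]
On $\frac12<|v|<2$, $g$ is an $O(r)$ perturbation of $v-\log v$. So it has a nondegenerate critical point $v_w=1+O(w)$, which is the unique maximum of $\operatorname{Re}g$ on $|v|=|v_w|$. By Laplace's method, the integral is $e^{mg(v_w)}(2\pi mg''(v_w))^{-1/2}(v_w^q+o(1))$, uniformly in $\nu$ and $w$. Put
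\[
\Lambda_\nu(w)=m\Big(g(v_w)-1+\log\frac w{e^w-1}\Big).
\]
Up to a constant and to factors bounded above and below, $b_\nu$ is
\[
\frac{\det\big(w_p^{k-q}(v_{w_p}^{q-1}+o(1))\big)}{\prod_{p<q}(w_p-w_q)}=\prod_{p<q}\frac{w_pv_{w_q}-w_qv_{w_p}}{w_p-w_q}+o(1),
\]
where we used Cauchy's estimates for the analytic error terms. Each factor is $1+O(r)$. The constant is fixed by $b_\nu(0)=1$. Finally, since $v_w$ is critical, $\partial\Lambda_\nu/\partial l_i=w/(mv_w-wl_i)=O(1/m)$.
\end{proof}

We use the following form of the variational principle for lozenge tilings (\cite{CKP}; \cite[Theorem 1.7]{GH} with $\theta=1$, $f=0$). Let $\nu\subset\mu$ lie in a square of side $O(N)$ and have limit profiles. Let $m/N$ have a positive limit, and let $s_{\mu/\nu}(1^m)>0$. Then $N^{-2}\log s_{\mu/\nu}(1^m)$ converges to a limit depending only on these limit data.

\begin{lemma}\label{a:free}
Let $Y$ consist of $m_j$ letters at fixed points $u_j$, $j\in[k]$, where each $m_j/N$ has a positive limit. Let $\lambda$ satisfy Assumption \ref{ap}(2) and $s_\lambda(Y)>0$. Then $N^{-2}\log s_\lambda(Y)$ has a limit, which depends only on the limit data.
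\end{lemma}

\begin{proof}
Expand $s_\lambda(Y)$ over the $e^{O(N)}$ chains $\emptyset=\nu^0\subset\dots\subset\nu^k=\lambda$, with one step for each $u_j$. Let $P_j$ delete the first $m_j$ rows of a diagram if $u_j>0$, and the first $m_j$ columns if $u_j<0$. A chain has nonzero weight exactly when $P_j\nu^j\subset\nu^{j-1}$ for all $j$. In that case $\nu^j$ lies in the hook $\mathcal H_j$, the union of all diagrams erased by $P_1\cdots P_j$.

Take a subsequence that realizes the upper limit, and along which the heaviest chain converges to profiles $\omega^j$. Consider any sequence $(\lambda,Y)$ with the same limit data, and any partitions $\mu^j$ with limit profiles $\omega^j$. Put
\[
\nu^k=\lambda,\qquad\nu^{j-1}=P_j\nu^j\cup(\mu^{j-1}\cap\nu^j\cap\mathcal H_{j-1}).
\]
By downward induction, $\nu^j\subset\mathcal H_j$ and $\nu^j$ has limit profile $\omega^j$. So this chain has nonzero weight. By the variational principle, applied to each step or to its conjugate, the two chains have the same exponential rate. Hence the lower limit for the second sequence is at least the upper limit for the first.
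\end{proof}

\begin{lemma}\label{a:loew}
Let $W$ be a finite union of bounded open intervals, and let $z$ be real analytic on $W$ with $z'>0$. Suppose that the kernel $\mathsf L(\zeta,\eta)=\frac{z(\zeta)-z(\eta)}{\zeta-\eta}$ is totally nonnegative on $W$. Then $z$ extends to a Pick function that is regular on the convex hull of $W$.
\end{lemma}

\begin{proof}
Choose $\zeta_0$ in the leftmost interval and use the coordinate $-1/(\zeta-\zeta_0)$. The part of $W$ to the right of $\zeta_0$ becomes an open set $W'$ containing a half-line $(-\infty,c)$, and $\mathsf L$ is totally nonnegative on $W'$. Near infinity,
\[
z(\zeta)=z_0-\sum_{r\ge0}c_r\zeta^{-r-1},\qquad\mathsf L(\zeta,\eta)=\sum_{r,r'\ge0}c_{r+r'}\zeta^{-r-1}\eta^{-r'-1}.
\]
The kernel is symmetric, hence positive semidefinite. By Hamburger's theorem, $z(\zeta)=z_0+\int\frac{d\nu(v)}{v-\zeta}$ near infinity, with $\nu\ge0$ compactly supported. It remains to show that $\nu$ lies to the right of $W'$ and that this formula holds on $W'$.

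Fix $\eta\in W'$, and define a functional on polynomials by
\[
\ell(f)=(z(\eta)-z_0)f(\eta)+\int\frac{f(v)-f(\eta)}{v-\eta}d\nu(v).
\]
As series at infinity, $\mathsf L(\zeta,\eta)=\ell\big(\frac1{v-\zeta}\big)$ and $\mathsf L(\zeta,\zeta')=\ell\big(\frac{v-\eta}{(v-\zeta)(v-\zeta')}\big)$. Take a $k\times k$ minor whose last column is $\eta$, and let all its other arguments tend to $-\infty$. Its leading coefficient is $\det\ell(f_pg_q)$, where
\[
(f_p)=(1,e,\dots,e^{k-1}),\qquad(g_q)=(-e,\dots,-e^{k-1},1),\qquad e=\eta-v.
\]
This equals the Hankel determinant $d_k=\det(\ell(v^{p+q}))_{p,q=0}^{k-1}$. So $d_k\ge0$ for all $k$.

We claim that $\ell(f^2)\ge0$ for all real $f$. This is clear if all $d_k>0$. Otherwise let $k$ be the first index with $d_k=0$, and put $d_0=1$. There is a monic $\pi$ of degree $k-1$ with $\ell(\pi v^r)=0$ for $r<k$. In the basis $1,\dots,v^{k-2},\pi,(v-\eta)\pi$ we find $d_{k+1}=-d_{k-1}(\int\pi^2d\nu)^2$. Hence $\pi=0$ on $\supp\nu$, and so $\ell(\pi f)=f(\eta)\ell(\pi)=0$ for all $f$. The claim follows by reducing $f$ modulo $\pi$.

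Taking $f=(v-\eta)g$ gives $\int(v-\eta)g^2d\nu\ge0$ for all polynomials $g$, so $\supp\nu\subset[\eta,\infty)$. As $W'$ is open, also $\eta\notin\supp\nu$. Thus $\ell(f)=\int\frac{f\,d\nu}{v-\eta}+c'f(\eta)$, where $c'=z(\eta)-z_0-\int\frac{d\nu}{v-\eta}$. Positive semidefiniteness of $\mathsf L$ gives $\ell(f)^2\le z'(\eta)\int f^2d\nu$ for all $f$. This forces $c'=0$.
\end{proof}

\begin{lemma}\label{a:root}
Let $F(\zeta)=\sum_{j=1}^r\frac{c_j}{\zeta-\zeta_j}+P(\zeta)$, where $r\ge1$, $c_j>0$ and $\zeta_1<\dots<\zeta_r$. Let $P$ be a real constant or a Pick function regular on $[\zeta_1,\zeta_r]$. For real $\kappa$, the equation $F=\kappa$ has at most one root in $\HH$, counted with multiplicity. Moreover, $F$ is a proper map of degree $r$ from $\HH\cap F^{-1}(\HH^-)$ onto $\HH^-$.
\end{lemma}

\begin{proof}
Suppose first that $P$ is rational, with $d\ge1$ poles on the arc of $\RR\cup\{\infty\}$ complementary to $[\zeta_1,\zeta_r]$. Then $F$ has degree $r+d$. There is a real root between consecutive $\zeta_j$, and between consecutive poles of $P$. This accounts for $r+d-2$ roots, and leaves at most one in $\HH$. The general case follows by approximating the measure of $P$ and applying Hurwitz's theorem.

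If $\Im F(\zeta)\le-\eta<0$, then $\Im\sum c_j/(\zeta-\zeta_j)\le-\eta$. This confines $\zeta$ to a compact subset of $\HH$ together with small neighborhoods of the $\zeta_j$, where $F$ is large. So the map is proper. For large $\eta$, every root of $F=-\ii\eta$ is near some $\zeta_j$, and there is exactly one near each. So the degree is $r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADPZ} K. Astala, E. Duse, I. Prause, X. Zhong, Dimer models and conformal structures, \emph{Comm. Pure Appl. Math.} 79 (2026).
\bibitem{BN} T. Berggren, M. Nicoletti, Gaussian free field and discrete Gaussians in periodic dimer models, arXiv:2502.07241.
\bibitem{BC} A. Borodin, I. Corwin, Macdonald processes, \emph{Probab. Theory Related Fields} 158 (2014).
\bibitem{BoG} A. Borodin, V. Gorin, General $\beta$-Jacobi corners process and the Gaussian free field, \emph{Comm. Pure Appl. Math.} 68 (2015).
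\bibitem{BGG} G. Borot, V. Gorin, A. Guionnet, Macroscopic asymptotics in discrete beta-ensembles and random tilings, arXiv:2601.16377.
\bibitem{BBCCR} C. Boutillier, J. Bouttier, G. Chapuy, S. Corteel, S. Ramassamy, Dimers on rail yard graphs, \emph{Ann. Inst. Henri Poincar\'e D} 4 (2017).
\bibitem{BL} C. Boutillier, Z. Li, Limit shape and height fluctuations of random perfect matchings on square-hexagon lattices, arXiv:1709.09801.
\bibitem{BG} A. Bufetov, V. Gorin, Fluctuations of particle systems determined by Schur generating functions, \emph{Adv. Math.} 338 (2018).
\bibitem{BK} A. Bufetov, A. Knizel, Asymptotics of random domino tilings of rectangular Aztec diamonds, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).
\bibitem{CKP} H. Cohn, R. Kenyon, J. Propp, A variational principle for domino tilings, \emph{J. Amer. Math. Soc.} 14 (2001).
\bibitem{DM} E. Duse, A. Metcalfe, Asymptotic geometry of discrete interlaced patterns: Part I, \emph{Internat. J. Math.} 26 (2015).
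\bibitem{GP} V. Gorin, G. Panova, Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory, \emph{Ann. Probab.} 43 (2015).
\bibitem{GH} A. Guionnet, J. Huang, Asymptotics of symmetric polynomials: a dynamical point of view, arXiv:2409.04621.
\bibitem{GM} A. Guionnet, M. Ma\"ida, A Fourier view on the $R$-transform and related asymptotics of spherical integrals, \emph{J. Funct. Anal.} 222 (2005).
\bibitem{GZ} A. Guionnet, O. Zeitouni, Large deviations asymptotics for spherical integrals, \emph{J. Funct. Anal.} 188 (2002).
\bibitem{Ho} R. Holley, Remarks on the FKG inequalities, \emph{Comm. Math. Phys.} 36 (1974).
\bibitem{Hu} J. Huang, Height fluctuation for lozenge tilings of polygons, arXiv:2609.04789.
\bibitem{Ken} R. Kenyon, Dominos and the Gaussian free field, \emph{Ann. Probab.} 29 (2001).
\bibitem{KO} R. Kenyon, A. Okounkov, Limit shapes and the complex Burgers equation, \emph{Acta Math.} 199 (2007).
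\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).
\bibitem{Li} Z. Li, Limit shape of perfect matchings on rail-yard graphs, arXiv:2110.11351.
\bibitem{Li18a} Z. Li, Schur function at generic points and limit shape of perfect matchings on contracting square hexagon lattices with piecewise boundary conditions, arXiv:1807.06175.
\bibitem{Li18b} Z. Li, Fluctuations of dimer heights on contracting square-hexagon lattices, arXiv:1809.08727.
\bibitem{Li20} Z. Li, Asymptotics of Schur functions on almost staircase partitions, arXiv:2008.13031.
\bibitem{Li23} Z. Li, Doubly free-boundary rail-yard dimers and annular Gaussian fluctuations, arXiv:2304.00650.
\bibitem{Li24} Z. Li, Independent GUE minor processes of perfect matchings on rail-yard graphs, arXiv:2407.14626.
\bibitem{LV} Z. Li, M. Vuleti\'c, Asymptotics of pure dimer coverings on rail-yard graphs, arXiv:2110.11393.
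\bibitem{Lo} K. L\"owner, \"Uber monotone Matrixfunktionen, \emph{Math. Z.} 38 (1934).
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Mi} T. Miwa, On Hirota's difference equations, \emph{Proc. Japan Acad. Ser. A} 58 (1982).
\bibitem{Pet} L. Petrov, Asymptotics of uniformly random lozenge tilings of polygons. Gaussian free field, \emph{Ann. Probab.} 43 (2015).
\bibitem{ZJ} P. Zinn-Justin, HCIZ integral and 2D Toda lattice hierarchy, \emph{Nuclear Phys. B} 634 (2002).
\end{thebibliography}

\end{document}
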